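\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.3cm, bottom=2.3cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremNN}{Theorem}
\newtheorem*{corollaryNN}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\wH}{\omega_{\textnormal{H}}}
\newcommand{\defi}{\triangleq}

\numberwithin{equation}{section}

\title[The Second Whitney Number of Higher-Weight Dowling Lattices]{The Second Whitney Number of Higher-Weight \\ Dowling Lattices by Direct Counting}
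\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ravagnani's formula for the second Whitney number of \textit{higher-weight Dowling lattices} (HWDLs), and of the polynomiality of this number in the field size $q$. The argument counts incidences between points and planes, and reads the weights in a plane from the quotients of the entries of two vectors. It needs no M\"obius inversion, no $q$-binomial identities, and no Bernoulli numbers. We also express the same Whitney number as a single sum over set partitions, which gives its exact degree and leading coefficient.
\end{abstract}

\section*{Introduction and Motivation}

The higher-weight Dowling lattice $\mH(q,n,d)$ consists of the subspaces of $\F_q^n$ that are spanned by vectors of Hamming weight at most $d$. Dowling~\cite{dowling71} introduced it because its characteristic polynomial decides whether linear codes with given parameters exist. For $d=2$ this polynomial splits into explicit linear factors~\cite{dowling73}. For larger $d$ its coefficients, the \textit{Whitney numbers of the first kind}, are known only in special cases; see~\cite{bonin,kung,rav}.

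Ravagnani computed the second Whitney number for all parameters \cite[Theorem~8.2]{rav}. The purpose of this paper is to simplify the proof of his result, which reads as follows.

\begin{theoremNN}[Ravagnani]
Let $q$ be a prime power and let $n \ge d \ge 2$. With the \textit{agreement numbers} $\gamma_a(b,c,\nu)$ of Definition~\ref{def:gamma}, we have
\begin{equation} \label{main} \tag{$\star$}
\begin{aligned}
w_2(q,n,d) &= (q^{n-1}-1) \sum_{j=1}^d \binom{n}{j} (q-1)^{j-2} - \sum_{1 \le \ell_1<\ell_2 \le n} \Biggl[ q^{n-\ell_1-1} \sum_{j=0}^{d-1} \binom{n-\ell_2}{j} (q-1)^j \\
&+ \sum_{j=d}^{n-\ell_2}\sum_{h=0}^{d-1} \binom{n-\ell_2}{j} \binom{n-\ell_1-1}{h}(q-1)^{j+h} \\
&+ \sum_{s=d}^{n-\ell_2} \sum_{t=0}^{d-2} \binom{n-\ell_2}{s} \binom{n-\ell_1-1-s}{t} (q-1)^{s+t} \sum_{\nu=d-t}^s \gamma_q(s,s-d+t+2,\nu) \Biggr].
\end{aligned}
\end{equation}
\end{theoremNN}

The main consequence drawn in \cite{rav} is polynomiality in $q$. We obtain it with integer coefficients.

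\begin{corollaryNN}
For fixed $n \ge d \ge 2$, the function $q \mapsto w_2(q,n,d)$ is given by a polynomial in $\Z[q]$.
\end{corollaryNN}

Zaslavsky~\cite{zas} later gave a simple proof of polynomiality for $d=2$ and extended it to a class of gain graphs, and rank-metric analogues are studied in~\cite{crz}. We know of no proof of~\eqref{main} other than the original one.

Two ideas in our proof are Ravagnani's, and both are reflected in the statement itself: planes are sorted by their echelon bases, which accounts for the three summands in the bracket, and the agreement numbers count words with a repeated letter. We prove both steps here and use no result of~\cite{rav}. The following outline explains what becomes simpler.

\begin{itemize} \setlength\itemsep{0.1em}
\item Section~\ref{sec:prel} contains the definitions, and Section~\ref{sec:proof} the whole proof of~\eqref{main}. In \cite{rav}, the passage from $w_2$ to a count of codes goes through an identity for the M\"obius functions of nested atomistic lattices, its specialization to subspace distributions, and the $q$-Binomial Theorem (Theorems~2.3, 3.1 and~8.5 there). We replace this chain with one double count. We then parametrize a plane by a word of quotients. All the weights in the plane are visible in this word, so the auxiliary enumeration of \cite[Lemma~8.8]{rav} is not needed either.

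\item In Section~\ref{sec:poly} we write the agreement numbers as sums of falling factorials, which proves the corollary. This replaces the induction with Faulhaber's formula in \cite[Theorem~11.1]{rav}.

\item Section~\ref{sec:part} is not needed for the two results above. It shows that, if one does not insist on the shape of~\eqref{main}, then the echelon bases and the agreement numbers can be dropped as well. The resulting formula also determines the leading term of $w_2(q,n,d)$.
\end{itemize}

\section{Preliminaries} \label{sec:prel}

\subsection{Lattices and Weights}

We fix a prime power $q$ and integers $n \ge d \ge 2$, and write $[n]=\{1,\dots,n\}$. The \textbf{Hamming weight} $\wH(v)$ of a vector $v$ is its number of non-zero entries.

\begin{notation}
A \textbf{point} is a 1-dimensional subspace of $\F_q^n$, and a \textbf{plane} is a 2-dimensional one. A non-zero vector, or the point that it spans, is \textbf{light} if its weight is at most $d$, and \textbf{heavy} otherwise. We denote by $\rho(C)$ the number of light points in a plane $C$.
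\end{notation}

\begin{definition}
The lattice $\mH(q,n,d)$ is the set of subspaces of $\F_q^n$ spanned by light vectors, including $\{0\}$, ordered by inclusion. Its \textbf{M\"obius function} is determined by $\mu(\{0\})=1$ and $\sum_{V \le U} \mu(V)=0$ for $U \ne \{0\}$, where $U$ and $V$ lie in the lattice. Its \textbf{second Whitney number} $w_2(q,n,d)$ is the sum of $\mu(C)$ over the planes $C \in \mH(q,n,d)$.
\end{definition}

\subsection{Agreement Numbers}

We recall \cite[Definition~8.1]{rav} for $c \ge 1$. Only values $c \ge 2$ occur in~\eqref{main}.

\begin{definition} \label{def:gamma}
Let $a,b,c \ge 1$ and $\nu \ge 0$. The \textbf{agreement number} $\gamma_a(b,c,\nu)$ is $0$ unless $a \ge 2$ and $c \le \nu \le b$. Under these conditions, it is $a-1$ if $b=c$, and for $b>c$ it is given by
\begin{equation} \label{rec}
\gamma_a(b,c,\nu) \defi \sum_{s=0}^{c-1} \binom{b}{s} \gamma_{a-1}(b-s,c,\nu-s) + \sum_{s=c}^\nu \binom{b}{s}\binom{b-s}{\nu-s} (a-2)^{\nu-s},
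\end{equation}
with the convention $0^0=1$.
\end{definition}

\section{HWDL -- Proof of the Formula} \label{sec:proof}

In this section we establish the result stated in the introduction.

\begin{theorem} \label{th:main}
Formula~\eqref{main} holds for all $n \ge d \ge 2$ and all prime powers $q$.
\end{theorem}

We need two lemmas. The first is the standard evaluation of a M\"obius function in rank two.

\begin{lemma} \label{lem:mu}
We have $w_2(q,n,d)=\sum_C (\rho(C)-1)$, where $C$ runs over the planes with $\rho(C) \ge 1$.
\end{lemma}

\begin{proof}
A plane $C$ lies in $\mH(q,n,d)$ exactly when $\rho(C) \ge 2$. The elements strictly below it are then $\{0\}$ and $\rho(C)$ points, each with $\mu=-1$, so $\mu(C)=\rho(C)-1$. Planes with $\rho(C)=1$ contribute zero to the sum.
\end{proof}

The second is \cite[Lemma~8.7]{rav}, whose short argument we include.

\begin{lemma} \label{lem:words}
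Consider an alphabet with $a$ letters, one of which is $0$. Then $\gamma_a(b,c,\nu)$ counts the words of length $b$ that have exactly $\nu$ non-zero entries and contain some non-zero letter at least $c$ times.
\end{lemma}

\begin{proof}
There is no such word unless $a \ge 2$ and $c \le \nu \le b$, and for $b=c=\nu$ there are $a-1$. In the remaining case, fix a non-zero letter and choose the $s$ positions that it occupies. If $s<c$, the other entries must form a word of the same kind with parameters $(a-1,b-s,c,\nu-s)$. If $s \ge c$, it only remains to choose $\nu-s$ further positions and fill them freely from the other $a-2$ non-zero letters. This gives~\eqref{rec}, and the lemma follows by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are $\sum_{j=1}^d \binom{n}{j}(q-1)^{j-1}$ light points, and each lies in $(q^{n-1}-1)/(q-1)$ planes. The product of these two numbers is $\sum_C \rho(C)$. Hence, by Lemma~\ref{lem:mu},
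$$w_2(q,n,d)=(q^{n-1}-1) \sum_{j=1}^d \binom{n}{j} (q-1)^{j-2} - |\{C \mid \rho(C) \ge 1\}|.$$

Every plane has a unique reduced echelon basis $(u,v)$, with pivots $\ell_1<\ell_2$. This means that $u$ starts with a $1$ in position $\ell_1$, that $v$ starts with a $1$ in position $\ell_2$, and that $u_{\ell_2}=0$. The remaining $n-\ell_1-1$ entries of $u$ after its pivot, and the $n-\ell_2$ entries of $v$ after its pivot, are free. We fix $\ell_1,\ell_2$ and show that the bracket in~\eqref{main} counts the pairs $(u,v)$ whose span contains a light point.

A basis vector is light exactly when at most $d-1$ of its free entries are non-zero. So the first summand of the bracket counts the pairs with $v$ light, and the second counts those with $v$ heavy and $u$ light. The pairs left to count have $u$ and $v$ heavy, and $u-\xi v$ light for some $\xi \ne 0$.

Let $S=\{i>\ell_2 \mid v_i \ne 0\}$ and $s=|S|$, and let $t$ be the number of non-zero free entries of $u$ outside~$S$. Record the entries of $u$ on $S$ by the word of quotients
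$$x \defi (u_i/v_i)_{i \in S} \in \F_q^S, \qquad \nu \defi \wH(x).$$
For $\xi \ne 0$, the vector $u-\xi v$ is non-zero at both pivots and at those $t$ positions, equals $v_i(x_i-\xi)$ at $i \in S$, and vanishes elsewhere. Therefore
\begin{equation} \label{weights}
\wH(v)=1+s, \qquad \wH(u)=1+t+\nu, \qquad \wH(u-\xi v)=2+t+s-|\{i \mid x_i=\xi\}|.
\end{equation}
Thus we must count the pairs for which $s \ge d$, $\nu \ge d-t$, and some non-zero letter occurs in $x$ at least $s-d+t+2$ times. Since $x$ has length $s$, this forces $t \le d-2$. Given $s,t,\nu$, we choose in turn $v$, the free entries of $u$ outside $S$, and $x$. By Lemma~\ref{lem:words}, this can be done in
$$\binom{n-\ell_2}{s}(q-1)^s \cdot \binom{n-\ell_1-1-s}{t}(q-1)^t \cdot \gamma_q(s,s-d+t+2,\nu)$$
ways. Summing over $s,t,\nu$ gives the third summand of the bracket.
\end{proof}

\section{HWDL -- Polynomiality in $q$} \label{sec:poly}

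We now group words according to which of their entries are equal, as in the familiar expansion of a chromatic polynomial in falling factorials.

\begin{notation}
A \textbf{partial partition} $\pi$ of a finite set is a family of pairwise disjoint non-empty subsets, called \textbf{blocks}. We write $k(\pi)$ for the number of blocks and $m(\pi)$ for the size of their union. We let $(z)_k \defi z(z-1)\cdots(z-k+1)$, with $(z)_0=1$.
\end{notation}

\begin{proposition} \label{prop:fall}
For all $a,b,c \ge 1$ and $\nu \ge 0$ we have
$$\gamma_a(b,c,\nu)=\sum_\pi (a-1)_{k(\pi)},$$
where $\pi$ runs over the partial partitions of $[b]$ that have $m(\pi)=\nu$ and a block of size at least $c$.
\end{proposition}

\begin{proof}
A word counted in Lemma~\ref{lem:words} is the same as such a $\pi$, together with an assignment of distinct non-zero letters to its blocks.
\end{proof}

\begin{corollary} \label{cor:poly}
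For fixed $n \ge d \ge 2$, the number $w_2(q,n,d)$ is a polynomial in $q$ with integer coefficients.
\end{corollary}

\begin{proof}
The bracket in~\eqref{main} lies in $\Z[q]$ by Proposition~\ref{prop:fall}. So does the term before it, because $q-1$ divides $q^{n-1}-1$.
\end{proof}

\begin{remark}
The description by Bernoulli numbers in \cite[Remark~11.2]{rav} can be recovered at once. Let $b>c$ and $c \le \nu \le b$. By Proposition~\ref{prop:fall}, the terms of~\eqref{rec} with $s \ge 1$ add up to a polynomial $\sum_j f_j a^j$, while the term with $s=0$ is $\gamma_{a-1}(b,c,\nu)$. Telescoping and applying the classical formula for power sums, with $B_1=-1/2$, gives
$$\gamma_a(b,c,\nu)=\sum_j f_j \sum_{i=2}^a i^j=\sum_j f_j \left(-1+\frac{1}{j+1}\sum_{r=0}^j (-1)^r\binom{j+1}{r}B_r\, a^{j+1-r}\right).$$
Proposition~\ref{prop:fall} shows that all the denominators in this expression cancel.
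\end{remark}

\section{HWDL -- A Formula Without Recursion} \label{sec:part}

The last identity in~\eqref{weights} is an instance of the classical correspondence between linear codes and multisets of projective points~\cite{ds}. In this section we apply that correspondence directly to Lemma~\ref{lem:mu}. It amounts to sorting planes by their matroids, and matroids of rank two are well known to be indexed by partial partitions; see for example \cite[Proposition~4.3]{efg}.

\begin{theorem} \label{th:part}
For all $n \ge d \ge 2$ and all prime powers $q$ we have
$$w_2(q,n,d)=\sum_\pi e(\pi)\,(q-1)^{m(\pi)-2}\,(q-1)_{k(\pi)-2},$$
where $\pi$ runs over the partial partitions of $[n]$ with at least two blocks, and
$$e(\pi) \defi \begin{cases} q & \text{if } m(\pi) \le d, \\ \max\bigl\{0,\ |\{B \in \pi : |B| \ge m(\pi)-d\}|-1\bigr\} & \text{if } m(\pi)>d. \end{cases}$$
\end{theorem}

\begin{proof}
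Write a plane $C$ as the row space of a $2 \times n$ matrix $G$, and group the non-zero columns of $G$ by proportionality. This gives a partial partition $\pi$ of $[n]$ that depends only on $C$, with $k \ge 2$ blocks covering $m$ positions. Since $\F_q^2$ has $q+1$ directions, there are $(q+1)_k\,(q-1)^m$ matrices with a given~$\pi$. Each plane has $(q+1)q(q-1)^2$ ordered bases, so $(q-1)^{m-2}(q-1)_{k-2}$ planes give rise to~$\pi$.

For non-zero $y \in \F_q^2$, the vector $yG$ vanishes exactly at the columns lying in $y^\perp$. As $\langle yG \rangle$ runs over the $q+1$ points of $C$, the space $y^\perp$ runs over the $q+1$ directions. Hence $C$ has one point of weight $m-|B|$ for each block $B$, and its other points have weight $m$. It follows that $\max\{0,\rho(C)-1\}=e(\pi)$, and we conclude by Lemma~\ref{lem:mu}.
\end{proof}

This gives a second proof of Corollary~\ref{cor:poly}. It also yields the leading term for all $n>d$. In \cite[Section~10]{rav} the growth of $w_2(q,n,d)$ is determined for $d \in \{2,3,n-2,n-1\}$ and bounded from above for the other values in this range.

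\begin{corollary} \label{cor:lead}
Let $n>d \ge 2$ and $L=\binom{n}{d}$. The polynomial $w_2(q,n,d)$ has degree $2d-2$ and leading coefficient
$$\binom{L}{2}-\binom{d}{2}\binom{n}{d+1}.$$
\end{corollary}

\begin{proof}
Consider a non-zero summand in Theorem~\ref{th:part}, with $k=k(\pi)$ and $m=m(\pi)$. If $m \le d$, its degree is $m+k-3 \le 2d-3$. If $m=d+j$ with $j \ge 1$, then two blocks have size at least $j$, so $k \le 2+m-2j$. The summand then has leading coefficient $e(\pi)$ and degree $m+k-4 \le 2d-2$. Equality holds exactly when $\pi$ consists of two blocks of size $j$ and $d-j$ further singletons.

For $j=1$ there are $\binom{n}{d+1}>0$ such $\pi$, each with $e(\pi)=d$. For $j \ge 2$ we have $e(\pi)=1$, and these $\pi$ correspond to the unordered pairs $\{D,D'\}$ of $d$-subsets of $[n]$ with $|D \setminus D'| \ge 2$: the two large blocks are $D \setminus D'$ and $D' \setminus D$, and the singletons make up $D \cap D'$. There are $\binom{L}{2}-\binom{d+1}{2}\binom{n}{d+1}$ such pairs. The sum of the two contributions is positive and equals the stated coefficient.
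\end{proof}

\begin{example}
For $(n,d)=(4,2)$, the partial partitions with $m(\pi)=2,3,4$ contribute $6q$, $12(q-1)+8(q-1)^2$ and $3(q-1)^2$, respectively. Thus $w_2(q,4,2)=11q^2-4q-1$. This is the coefficient of $\lambda^2$ in the characteristic polynomial $(\lambda-1)(\lambda-q)(\lambda-2q+1)(\lambda-3q+2)$ found by Dowling~\cite{dowling73}.
\end{example}

\begin{thebibliography}{9}

\bibitem{bonin} J.~E. Bonin, \textit{Modular elements of higher-weight Dowling lattices}, Discrete Math. 119 (1993), 3--11.

\bibitem{crz} G.~Cotardo, A.~Ravagnani, and F.~Zullo, \textit{Whitney numbers of rank-metric lattices and code enumeration}, arXiv:2412.13906.

\bibitem{ds} S.~Dodunekov and J.~Simonis, \textit{Codes and projective multisets}, Electron. J. Combin. 5 (1998), R37.

\bibitem{dowling71} T.~A. Dowling, \textit{Codes, packings and the critical problem}, in Atti del Convegno di Geometria Combinatoria e sue Applicazioni, Perugia, 1971, 209--224.

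\bibitem{dowling73} T.~A. Dowling, \textit{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B 14 (1973), 61--86.

\bibitem{efg} E.~J. Elizondo, A.~Fink, and C.~Garay L\'opez, \textit{Matroids and the space of torus-invariant subvarieties of the Grassmannian with given homology class}, arXiv:2112.15334.

\bibitem{kung} J.~P.~S. Kung, \textit{Critical problems}, in Matroid Theory, Contemp. Math. 197, Amer. Math. Soc., 1996, 1--127.

\bibitem{rav} A.~Ravagnani, \textit{Whitney numbers of combinatorial geometries and higher-weight Dowling lattices}, SIAM J. Appl. Algebra Geom. 6 (2022), 156--189. Statement numbers refer to the 2019 preprint, arXiv:1909.10249.

\bibitem{zas} T.~Zaslavsky, \textit{Whitney numbers of partial Dowling lattices}, arXiv:2209.01775.

\end{thebibliography}

\end{document}
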